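\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\YBH}{\mathrm{YBH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\BarC}{Bar}

\begin{document}

\title{Yang-Baxter Hochschild Cohomology as a Gerstenhaber Algebra}
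\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second Yang-Baxter Hochschild cohomology group of a braided algebra is known to classify its infinitesimal deformations. We extend the Yang-Baxter Hochschild complex to all dimensions over an arbitrary commutative ring and equip it with a cup product. We prove that it is quasi-isomorphic, after a shift, to an explicit differential graded Lie algebra, whose Maurer-Cartan groupoid over a nilpotent base is equivalent to the groupoid of deformations of the braided algebra. As a consequence, the cohomology is a Gerstenhaber algebra, and the first obstruction to integrability is the Gerstenhaber square. We also compute the cohomology in all dimensions for the group algebra of a finite group $G$, over any field, with the adjoint Yang-Baxter operator. It is the reduced tensor space on $H^{>0}(G;\kk)\otimes\kk Z(G)$.
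\end{abstract}

\tableofcontents

\section{Introduction}

The deformation theory of an associative algebra is governed by its Hochschild complex \cite{G1,G2}. The second cohomology group classifies first order deformations and the third receives the obstructions. Both facts follow from a stronger one: the shifted complex is a differential graded (dg) Lie algebra, and deformations are the solutions of its Maurer-Cartan equation. The bracket and the cup product together make the cohomology a Gerstenhaber algebra.

For Yang-Baxter (YB) operators, a deformation cohomology was introduced by Eisermann \cite{E1}, who related it to rack cohomology for operators coming from racks \cite{E2}. Discrete structures with both an associative and a self-distributive operation have a homology theory of their own, called prismatic homology. It is due to Carter, Ishii, Saito and Tanaka \cite{CIST} and to Carter, Lebed and Yang \cite{CLY}, and it is applied to handlebody-links.

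The linear counterparts of these discrete structures are the braided algebras of Baez \cite{Baez}. Saito and Zappala \cite{SZ1} defined their Yang-Baxter Hochschild (YBH) cohomology in low dimensions. They proved that $H^2_\YBH$ classifies infinitesimal deformations, placed the obstructions in a third cohomology group, and gave examples where $H^2_\YBH\neq0$. In \cite{SZ2} they treated braided commutativity and obstructions of all orders, and arranged the higher cochains in a multicomplex. The resulting extension to all dimensions is stated in \cite{SZ1} for characteristic $2$.

This leaves the question of whether the stronger form of Gerstenhaber's theorem holds for braided algebras. In characteristic zero, general theory attaches some $L_\infty$-algebra to a deformation problem of this kind \cite{Markl}, but it does not identify the cohomology of that algebra with YBH cohomology. In this paper we answer the question affirmatively over every commutative ring.

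Our results are as follows. Theorem~\ref{thm:complex} gives a dg algebra $C^*_\YBH(V,V)$, defined by closed formulas in all dimensions, which agrees with the complex of \cite{SZ1} up to dimension $3$. The main results are Theorems~\ref{thm:comparison} and~\ref{thm:MC}. The first gives a quasi-isomorphism of dg algebras $D(V)\to C^*_\YBH(V,V)$, where $D(V)$ is an explicit complex whose shift is a dg Lie algebra, and shows that $H^*_\YBH(V,V)$ is a Gerstenhaber algebra. The second identifies deformations over any nilpotent base, and their isomorphisms, with Maurer-Cartan elements of $D(V)$ and their gauge transformations. The classification theorem of \cite{SZ1} is the case of the base $\kk[\hbar]/(\hbar^2)$. The obstruction theory that follows is given in Theorem~\ref{thm:obstruction}. Finally, for a finite group $G$ with center $Z$ and a field $\kk$, Theorem~\ref{thm:group} gives an isomorphism of graded vector spaces
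\[
H^*_\YBH(\kk G,\kk G)\cong\bigoplus_{r\ge1}\big(H^{>0}(G;\kk)\otimes\kk Z\big)^{\otimes r}.
\]
This determines exactly which of these braided algebras have nontrivial infinitesimal deformations.

Several of the tools come from earlier work. Our cochains are indexed by compositions, as prismatic chains are \cite{CIST,CLY}. The use of quantum shuffles to build differentials follows Lebed \cite{Lebed}, and our cup product involves the quantum quasi-shuffles of \cite{JRZ}. The complex $D(V)$ is a derived form of the Davydov-Yetter complex of a monoidal functor \cite{Dav1,Yetter}. Gerstenhaber structures on that complex are studied in \cite{Mas,BD}, derived versions in \cite{PS,PT}, and the operad we use is analogous to the one behind \cite{Kad}. The step that connects these with YBH cohomology is a multiplicative resolution of the category of braided algebra operations (Lemma~\ref{lem:resolution}). It extends the resolution of the positive braid monoids in \cite{Squier,DL}. The computation for groups begins with an analogue of Eisermann's reduction to quasi-diagonal cochains \cite{E2}.

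Section~\ref{sec:ba} recalls braided algebras and describes their operations. The complex is defined in Section~\ref{sec:complex}, its Gerstenhaber structure is constructed in Section~\ref{sec:gerst}, and deformations are treated in Section~\ref{sec:deform}. Section~\ref{sec:group}, on group algebras, uses only Section~\ref{sec:complex} apart from its corollary. Two lemmas are proved in the appendices.

Throughout, $\kk$ is a unital commutative ring, $\one$ is an identity map, and $[n]=\{1,\dots,n\}$. Maps are composed from right to left, graded objects obey the Koszul sign rule, and algebras need not have units.

\section{Braided algebras}\label{sec:ba}

In this section we recall the definition and give a criterion for two composites of the structure maps to be equal. For a map $\phi$ on $V^{\otimes2}$ we write $\phi_1=\phi\otimes\one$ and $\phi_2=\one\otimes\phi$.

\begin{definition}[\cite{Baez,SZ1}]
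A \emph{braided algebra} $(V,\mu,R)$ is an associative $\kk$-algebra $(V,\mu)$ with an invertible map $R:V^{\otimes2}\to V^{\otimes2}$ such that
\begin{equation}\label{eq:axioms}
\begin{gathered}
R_1R_2R_1=R_2R_1R_2,\\
(\one\otimes\mu)R_1R_2=R(\mu\otimes\one),\qquad
(\mu\otimes\one)R_2R_1=R(\one\otimes\mu).
\end{gathered}
\end{equation}
These are the YB equation and the YI and IY conditions.
\end{definition}

\begin{example}\label{ex:basic}
Any algebra is braided by the transposition $\tau(x\otimes y)=y\otimes x$. A group algebra $\kk G$ is braided by the \emph{adjoint operator} $R(x\otimes y)=y\otimes x^y$, where $x,y\in G$ and $x^y=y^{-1}xy$.
\end{example}

\subsection{The category of operations}

Let $\cB$ be the following category with a strictly associative tensor product. Its objects are the positive integers, and $n\otimes n'=n+n'$. Its morphisms are generated under composition and tensor product by $m:2\to1$ and $\sigma:2\to2$. The relations are the associativity of $m$ and the equations \eqref{eq:axioms} for $(m,\sigma)$. We write $m_i$ and $\sigma_i$ for the generators applied in positions $i,i+1$.

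A pair $(\mu,R)$ satisfying associativity and \eqref{eq:axioms} is the same thing as a functor $F$ on $\cB$ with $F(n)=V^{\otimes n}$ and $F(g\otimes g')=F(g)\otimes F(g')$. We often write $g$ for $F(g)$.

Given a word in the $m_i$ and $\sigma_i$ from $n$ to $k$, draw its $n$ input strands separately, letting strands that have been multiplied run in parallel as a bundle. Thus $m_i$ unites two adjacent bundles and $\sigma_i$ crosses two adjacent bundles. This produces an element $\beta$ of the positive braid monoid $B_n^+$, and an order preserving surjection $s:[n]\to[k]$ that records the final bundles. The next lemma is well known; compare \cite{Dav2}.

\begin{lemma}\label{lem:normal}
The assignment above is a bijection from morphisms $n\to k$ of $\cB$ to pairs $(s,\beta)$. The morphism with pair $(s,\beta)$ is $s\beta$, where $s$ is read as a product of the $m_i$.
\end{lemma}

\begin{proof}
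By associativity, a product of the $m_i$ depends only on its surjection. The YI and IY conditions, and the commutation of generators in disjoint positions, turn $\sigma_is$ into $s'\beta'$, where $\beta'$ is the crossing of the two bundles. By induction every word equals $s\beta$ for its own pair.

Conversely, a defining relation or a commutation changes only a part of the braid in which no two strands cross twice, and it preserves the permutation of that part. Such a positive braid is determined by its permutation \cite{Garside}. Hence the pair depends only on the morphism.
\end{proof}

Call a word \emph{simple} if no two of its strands cross twice. The lemma gives the following criterion, which we use for all identities in $\cB$.

\begin{corollary}\label{cor:simple}
Two simple words with the same permutation and the same surjection are equal in $\cB$.
\end{corollary}

For $s\beta:n\to k$, let $\len(s\beta)$ be $n-k$ plus the number of crossings of $\beta$. Then $\len(gg')\ge\len g+\len g'$, and only identities have length zero. In particular, a composite of non-identity morphisms is not an identity.

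\section{Yang-Baxter Hochschild cohomology in all dimensions}\label{sec:complex}

In this section we first define a product on cochains, and then obtain the differential from it.

\subsection{Cochains and the cup product}

A \emph{composition} $c=(n_1,\dots,n_k)$ of $n$ divides $[n]$ into consecutive nonempty \emph{blocks} of sizes $n_j$. Write $|c|=n$ and $\|c\|=k$. We set $C^0_\YBH(V,V)=0$ and
\[
C^n_\YBH(V,V)=\bigoplus_{|c|=n}\Hom(V^{\otimes n},V^{\otimes\|c\|}),\qquad n\ge1.
\]
The components of a cochain $f$ are denoted by $f_c$.

Let $m^c:n\to k$ multiply each block, let $\Delta_k\in B_k^+$ be the half twist, and put $w_c=\Delta_km^c$. One should picture $f_c$ as a vertex replacing $w_c$, so that its outputs correspond to the blocks in reverse order.

Call $i$ \emph{inner} for $c$ if $i$ and $i+1$ lie in the same block. In that case let $c/i$ be the composition of $n-1$ obtained by identifying them.

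A \emph{cut} of $c$ is a nonempty proper subset $S\subset[n]$ that meets each block in an initial, possibly empty, segment. Let $S'$ be its complement, and let $c_S$ and $c_{S'}$ be the induced compositions, with empty blocks discarded. A cut determines two morphisms.
\begin{itemize}
\item The simple braid $u_S\in B_n^+$ moves the strands of $S$ to the left of those of $S'$, keeping the order within each set. Let $\sgn(S)$ be the sign of its permutation.
\item The morphism $v_S:\|c_S\|+\|c_{S'}\|\to\|c\|$ is defined as follows. Label its inputs by the numbers of the blocks meeting $S$, in decreasing order, followed by those of the blocks meeting $S'$, in decreasing order. Sort the labels into weakly decreasing order by a simple braid that does not cross equal labels. Then multiply each pair of equal labels.
\end{itemize}
We have
\begin{equation}\label{eq:w}
w_c=w_{c/i}\,m_i,\qquad w_c=v_S\,(w_{c_S}\otimes w_{c_{S'}})\,u_S.
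\end{equation}
The first identity is clear. On the right side of the second, strands of the same block do not cross, and strands of different blocks cross exactly once. The crossing occurs in $u_S$ if only the later strand is in $S$, in $v_S$ if only the earlier strand is in $S$, and in the middle factor otherwise. So Corollary~\ref{cor:simple} applies.

For cochains $f$ and $g$ of dimensions $p$ and $q$, define
\begin{align}
(f\cup g)_c&=\sum_{S\text{ a cut of }c,\ |S|=p}\sgn(S)\,v_S\,(f_{c_S}\otimes g_{c_{S'}})\,u_S,\label{eq:cup}\\
(\partial f)_c&=\sum_{i\text{ inner for }c}(-1)^if_{c/i}\,m_i.\label{eq:partial}
\end{align}

\begin{lemma}\label{lem:dga}
The product $\cup$ is associative, $\partial^2=0$, and
$\partial(f\cup g)=\partial f\cup g+(-1)^pf\cup\partial g$.
These identities hold term by term, as consequences of identities in $\cB$.
\end{lemma}

\begin{proof}
In $\partial^2f$, each pair of inner positions $i<j$ occurs twice, with signs $(-1)^{i+j}$ and $(-1)^{i+j-1}$. The two terms cancel because $m$ is associative.

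Both $((f\cup g)\cup h)_c$ and $(f\cup(g\cup h))_c$ are sums over the partitions $[n]=S_1\sqcup S_2\sqcup S_3$, of the prescribed sizes, in which each block lists its elements of $S_1$, $S_2$, $S_3$ in this order. Each term has the form $\pm v(f\otimes g\otimes h)u$. For either bracketing, $u$ is the simple braid that arranges the strands as $S_1,S_2,S_3$, and the sign is that of its permutation. For either bracketing, $v$ sorts three decreasing lists of labels without crossing equal labels, and multiplies equal labels. It is simple, since two strands already in order are not crossed again. By Corollary~\ref{cor:simple} the terms agree.

A term of $\partial(f\cup g)_c$ is indexed by an inner $i$ and a cut $T$ of $c/i$. Taking the preimage of $T$, these correspond to the pairs $(i,S)$ where $S$ is a cut of $c$ that does not separate $i$ from $i+1$. The same pairs index the terms on the right side, and $v_T=v_S$.

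Suppose that $i$ is the $j$-th element of $S$. Then $u_Tm_i=(m_j\otimes\one)u_S$ and $\sgn(S)=(-1)^{i-j}\sgn(T)$, so $(-1)^i\sgn(T)=(-1)^j\sgn(S)$. This gives the terms of $\partial f\cup g$. Suppose instead that $i$ is the $j$-th element of $S'$. Then $u_Tm_i=(\one\otimes m_j)u_S$ and $\sgn(S)=(-1)^{p-(i-j)}\sgn(T)$, so $(-1)^i\sgn(T)=(-1)^{p+j}\sgn(S)$. This gives the terms of $(-1)^pf\cup\partial g$.
\end{proof}

\subsection{The differential}

Let $\iota=\one_V\in C^1_\YBH(V,V)$. For a cochain $f$ of dimension $n$, set
\begin{equation}\label{eq:delta}
\delta f=\partial f+\iota\cup f-(-1)^nf\cup\iota.
\end{equation}
The terms of $\iota\cup f$ send the first strand of a block around the left of the vertex $f$. Those of $f\cup\iota$ send the last strand of a block around its right.

\begin{theorem}\label{thm:complex}
For every braided algebra, $(C^*_\YBH(V,V),\cup,\delta)$ is a dg algebra.
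\end{theorem}

\begin{proof}
The components of $\partial\iota$ at $(2)$ and $(1,1)$ are $-\mu$ and $0$. Those of $\iota\cup\iota$ are $\mu$ and $R-R=0$. Hence $\partial\iota+\iota\cup\iota=0$. By Lemma~\ref{lem:dga}, $\delta$ is a derivation, and $\delta^2$ is the commutator with $\partial\iota+\iota\cup\iota$.
\end{proof}

We denote the cohomology of this complex by $H^*_\YBH(V,V)$.

\begin{proposition}\label{pro:low}
The differentials on $C^1_\YBH$ and $C^2_\YBH$ are those of \cite{SZ1}, up to a sign on each summand of $C^3_\YBH$. In particular $H^1_\YBH$ and $H^2_\YBH$ are the groups defined there.
\end{proposition}

\begin{proof}
Let $f$ be a $1$-cochain, and let $z=\phi\oplus\psi$ be a $2$-cochain with $\phi=z_{(1,1)}$ and $\psi=z_{(2)}$. Expanding \eqref{eq:delta} gives
\begin{align*}
(\delta f)_{(2)}&=\mu(f\otimes\one)+\mu(\one\otimes f)-f\mu,\\
(\delta f)_{(1,1)}&=R(f\otimes\one)+R(\one\otimes f)-(f\otimes\one)R-(\one\otimes f)R,\\
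(\delta z)_{(3)}&=\mu(\one\otimes\psi)+\psi(\one\otimes\mu)-\mu(\psi\otimes\one)-\psi(\mu\otimes\one),\\
(\delta z)_{(2,1)}&=(\one\otimes\psi)R_1R_2+(\one\otimes\mu)(\phi_1R_2+R_1\phi_2)-R(\psi\otimes\one)-\phi(\mu\otimes\one),\\
(\delta z)_{(1,2)}&=R(\one\otimes\psi)+\phi(\one\otimes\mu)-(\psi\otimes\one)R_2R_1-(\mu\otimes\one)(\phi_2R_1+R_2\phi_1),\\
(\delta z)_{(1,1,1)}&=R_2R_1\phi_2+R_2\phi_1R_2+\phi_2R_1R_2-R_1R_2\phi_1-R_1\phi_2R_1-\phi_1R_2R_1.
\end{align*}
In the notation of \cite{SZ1} these are $\delta^1_{\rm H}$, $\delta^1_{\rm YB}$, $-\delta^2_{\rm H}$, $\delta^2_{\rm YI}$, $-\delta^2_{\rm IY}$ and $-\delta^2_{\rm YB}$.
\end{proof}

\begin{remark}\label{rem:121}
Our third differential has eight components, one for each composition of $4$. The components in \cite[Section 6]{SZ1} and their mirror images correspond to seven of them, and $(1,2,1)$ does not occur there. Example~\ref{ex:flip} shows that this component is an independent condition, which makes the obstruction group smaller.
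\end{remark}

For computations it is convenient to write $f_c=\Delta_{\|c\|}\tilde f_c$, using the invertibility of $R$. Given a cut $S$ of $c$, let $\bar c$ have a block of size $2$ for each block of $c$ that $S$ splits, and a block of size $1$ for each other block. Let $\bar S$ be the corresponding cut of $\bar c$. Then $v_{\bar S}=v_S$, and \eqref{eq:w} applied to $\bar c$ gives
\begin{equation}\label{eq:untwisted}
\widetilde{(f\cup g)}_c=\sum_S\sgn(S)\,m^{\bar c}\,u_{\bar S}^{-1}\,(\tilde f_{c_S}\otimes\tilde g_{c_{S'}})\,u_S.
\end{equation}
Formula \eqref{eq:partial} is unchanged. In particular, the components $(1,\dots,1)$ form a quotient complex which is Eisermann's complex \cite{E1}, up to the sign of the differential.

\section{The Gerstenhaber structure}\label{sec:gerst}

In this section we attach an operad to a braided algebra and prove that its total complex computes YBH cohomology.

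\subsection{Operads with multiplication}

We review the results of Gerstenhaber and Voronov \cite{GV} that we need. They rest on identities with integer coefficients, so they hold over $\kk$.

Let $\cO(q)$, $q\ge1$, be a nonsymmetric dg operad with differential $d$ and partial compositions $\circ_i$. Put $D^n=\bigoplus_{p+q=n}\cO(q)^p$. The brace $a\{b_1,\dots,b_r\}$ is the sum of all order preserving insertions of $b_1,\dots,b_r$ into distinct inputs of $a$, with the Koszul signs of $D[1]$. Write $a\circ b=a\{b\}$, and let $[a,b]$ be the graded commutator of $\circ$ in $D[1]$.
\begin{enumerate}
\item[(O1)] With degrees taken in $D[1]$,
\[
(a\circ b)\circ c-a\circ(b\circ c)=a\{b,c\}+(-1)^{|b||c|}a\{c,b\}.
\]
Hence the bracket is a graded Lie bracket, and $(y\circ y)\circ y=y\circ(y\circ y)$ for $y\in D^2$.
\item[(O2)] Let $\pi\in\cO(2)^0$ be a \emph{multiplication}, meaning that $d\pi=0$ and $\pi\circ_1\pi=\pi\circ_2\pi$. With the differential $d_D=d+[\pi,-]$, the shift $D[1]$ is a dg Lie algebra, and $D$ is a dg algebra under $a\cup b=\pm\pi\{a,b\}$. The cohomology is a Gerstenhaber algebra: the product is graded commutative, and the bracket is a graded derivation of the product.
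\end{enumerate}

\subsection{The operad of a braided algebra}

Let $\Lambda(n,k)$ be the free graded $\kk$-module on the chains $[g_1|\cdots|g_p]$ of composable non-identity morphisms of $\cB$ with $g_1\cdots g_p:n\to k$. Such a chain has degree $p$, and for $n=k$ we include an empty chain. The differential is
\[
d_\Lambda[g_1|\cdots|g_p]=\sum_{i=1}^{p-1}(-1)^{i-1}[g_1|\cdots|g_ig_{i+1}|\cdots|g_p].
\]
Chains have a coproduct, given by deconcatenation. They also have a product: $[g_1|\cdots|g_p]\cdot[g'_1|\cdots|g'_q]$ is the signed sum of all shuffles of the $g_i\otimes\one$ with the $\one\otimes g'_j$. This is the Eilenberg-Zilber map followed by $\otimes$. It is associative, and it is a map of complexes and of coalgebras \cite{EM}. The last property expresses that a lattice path cut at a vertex is a pair of lattice paths.

Let $\cO(q)^p$ consist of the families of multilinear maps
\[
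a:\Lambda(n_1,k_1)\times\dots\times\Lambda(n_q,k_q)\longrightarrow\Hom\big(V^{\otimes(n_1+\dots+n_q)},V^{\otimes(k_1+\dots+k_q)}\big)
\]
supported in total degree $p$. Put $d_0a=-(-1)^pa\,d_\Lambda$. Deconcatenation in each argument, followed by composition of linear maps, defines a convolution product $*$. It makes $\cO(q)$ a dg algebra. The unit $1_q$ is the identity on tuples of empty chains and zero elsewhere.

For $1\le i\le q$ and $r\ge1$ there are two maps of dg algebras,
\[
\mathrm{sh}_i:\cO(q)\to\cO(q+r-1),\qquad \mathrm{in}_i:\cO(r)\to\cO(q+r-1).
\]
The first multiplies the arguments in positions $i,\dots,i+r-1$ and then evaluates. The second is $b\mapsto1_{i-1}\otimes b\otimes1_{q-i}$, where $\otimes$ is the tensor product of values and factors $1_0$ are omitted. Define
\[
a\circ_ib=\mathrm{sh}_i(a)*\mathrm{in}_i(b).
\]
We regard the functor $F$ as the element $[g]\mapsto F(g)$ of $\cO(1)^1$, and we put $\pi=1_2$.

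\begin{lemma}\label{lem:operad}
The compositions $\circ_i$ make $\cO$ a dg operad for $d_0$, and also for $d=d_0+[F,-]$. The element $\pi$ is a multiplication for $d$.
\end{lemma}

\begin{proof}
The compositions commute with $d_0$ because $\mathrm{sh}_i$, $\mathrm{in}_i$ and $*$ do, and $1_1$ is a unit.

Insert $b$ into $a$ and $c$ into $b$. In either order the result has the form $\mathrm{sh}(a)*\mathrm{in}(\mathrm{sh}(b))*\mathrm{in}(c)$, because the shuffle product is associative and $\mathrm{sh}$, $\mathrm{in}$ are algebra maps.

Now insert $b$ and $c$ into different inputs of $a$. The two orders give $\mathrm{sh}(a)*\mathrm{in}(b)*\mathrm{in}(c)$ and $\mathrm{sh}(a)*\mathrm{in}(c)*\mathrm{in}(b)$. Here $\mathrm{in}(b)$ and $\mathrm{in}(c)$ involve disjoint arguments and disjoint tensor factors, so they commute up to the Koszul sign. This proves the operad axioms.

By these axioms, $[F,a]=F\circ_1a-(-1)^{|a|}\sum_ia\circ_iF$ is a derivation of the partial compositions. The value of $d_0F+F\circ_1F$ on $[g_1|g_2]$ is $F(g_1g_2)-F(g_1)F(g_2)=0$, so $d^2=0$. The equation $d\pi=0$ says that $F(g\otimes\one)=F(g)\otimes\one$ and $F(\one\otimes g)=\one\otimes F(g)$. Finally, $\pi\circ_1\pi=1_3=\pi\circ_2\pi$.
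\end{proof}

Let $D(V)$ be the total complex given by (O2). Its differential is $d_D=d_0+[\xi,-]$, where $\xi=F+\pi$ satisfies $d_0\xi+\xi\circ\xi=0$.

\subsection{Comparison with the Yang-Baxter Hochschild complex}

A \emph{bimodule} is a family of $\kk$-modules $M(n,k)$ with commuting left and right actions of the morphisms of $\cB$. Examples are the linearization $\kk\cB$ and $E(n,k)=\Hom(V^{\otimes n},V^{\otimes k})$. A \emph{free} bimodule has generators $y$, each with a source and a target, and has the $\kk$-basis $hyg$, where $h$ and $g$ are morphisms of $\cB$.

For free bimodules, let $M\boxtimes M'$ be free on the pairs $y\boxtimes y'$ of generators, with sources and targets added, and put
\[
(hyg)\boxtimes(h'y'g')=(h\otimes h')(y\boxtimes y')(g\otimes g').
\]
This operation is functorial and associative. A \emph{product} on any bimodule is an associative bilinear operation obeying the same rule. Thus $\kk\cB$ and $E$ have the product $\otimes$.

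The bar and cobar constructions $\BarC$ and $\Omega$ of \cite[Chapter 2]{LV} use only direct sums and an associative tensor product. They therefore apply to complexes of free bimodules, with their usual universal properties. We use the versions without unit and counit. Below, $\Hom$ means bimodule maps.

We need two free resolutions of $\kk\cB$ with products. The first is the normalized two-sided bar resolution $\varepsilon:N\to\kk\cB$. It is free on the chains of $\Lambda$, its differential is $d_\Lambda$ plus the two outer faces, and its product is the shuffle product.

For the second, let $X$ be free on symbols $e_c$ of degree $|c|$, source $|c|$ and target $\|c\|$. Define a differential and a coproduct by
\begin{align*}
d\,e_c&=\sum_i(-1)^{|c|+i}e_{c/i}\,m_i,\\
\nabla e_c&=\sum_S(-1)^{|S||S'|}\sgn(S)\,v_S\,(e_{c_S}\boxtimes e_{c_{S'}})\,u_S.
\end{align*}
The identities of Lemma~\ref{lem:dga} say that $X$ is a dg coalgebra. It is conilpotent, and the convolution algebra $\Hom(X,E)$ is $(C^*_\YBH(V,V),\cup,\partial)$.

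Let $K=\Omega X$. Explicitly, $K$ is free on the nonempty words $x_{c_1}\cdots x_{c_r}$, where $x_c$ has degree $|c|-1$. The product is concatenation, and the differential is the derivation with
\begin{equation}\label{eq:dK}
\begin{split}
d\,x_c={}&-\sum_i(-1)^{|c|+i}x_{c/i}\,m_i\\
&-\sum_S(-1)^{|S|(|S'|-1)}\sgn(S)\,v_S\,(x_{c_S}x_{c_{S'}})\,u_S.
\end{split}
\end{equation}
Writing $x=x_{(1)}$, we have in particular
\begin{equation}\label{eq:dKlow}
d\,x_{(2)}=x\,m-m\,x^2,\qquad d\,x_{(1,1)}=x^2\sigma-\sigma\,x^2.
\end{equation}
Hence there is a dg algebra map $\varepsilon:K\to\kk\cB$ that sends $x$ to $\one$ and the other $x_c$ to $0$.

\begin{lemma}\label{lem:resolution}
The map $\varepsilon:K\to\kk\cB$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:A}.
\end{proof}

Let $P$ be $N$ or $K$. The algebra map $F\varepsilon:P\to E$ corresponds to a twisting cochain $\iota_P:\BarC P\to E$. Let $D_P$ be the convolution algebra $\Hom(\BarC P,E)$, with the commutator with $\iota_P$ added to its differential. This is the Hochschild complex $\bigoplus_{q\ge1}\Hom(P^{\boxtimes q},E)[-q]$ with its cup product.

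For $P=N$ we have $\Hom(N^{\boxtimes q},E)=\cO(q)$, and the outer faces of $N$ give the term $[F,-]$ of $d$. The Hochschild cofaces are
\[
\pi\circ_2a=1_1\otimes a,\qquad a\circ_i\pi=\mathrm{sh}_i(a),\qquad \pi\circ_1a=a\otimes1_1,
\]
and $\pi\{a,b\}=\pm a\otimes b$. Thus $D_N=D(V)$ as dg algebras, under the usual sign identification of total complexes.

For $P=K$, the unit of the bar-cobar adjunction is a dg coalgebra map $\eta:X\to\BarC K$ with $\iota_K\eta=\iota$. It therefore induces a map of dg algebras $\eta^*:D_K\to(C^*_\YBH(V,V),\cup,\delta)$.

\begin{lemma}\label{lem:unit}
The map $\eta^*$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

\begin{theorem}\label{thm:comparison}
Let $V$ be a braided algebra over any commutative ring $\kk$. There is a quasi-isomorphism of dg algebras
\[
\Phi:D(V)\longrightarrow C^*_\YBH(V,V),
\]
given by formulas that do not depend on $V$. Consequently $H^*_\YBH(V,V)$ is a Gerstenhaber algebra whose product is induced by \eqref{eq:cup}. For $t\in\cO(1)^1$ we have $\Phi(t)=\pm(t[\sigma]\oplus t[m])$.
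\end{theorem}

\begin{proof}
We construct a dg algebra map $\chi:K\to N$ with $\varepsilon\chi=\varepsilon$. As $K$ is free on the $x_c$, it is enough to define $\chi(x_c)$, and we do so by induction on $|c|$. Let $\chi(x)$ be the empty chain at the object $1$. For $|c|\ge2$, the element $dx_c$ involves only compositions of smaller integers. So $\chi(dx_c)$ is already defined, and it is a cycle killed by $\varepsilon$. Let $\chi(x_c)$ be its image under the standard contracting homotopy of $N$.

By Lemma~\ref{lem:resolution}, $\chi$ is a map between free resolutions of $\kk\cB$ that lifts the identity. It is therefore a homotopy equivalence of complexes of bimodules, and so is each $\chi^{\boxtimes q}$. The induced dg algebra map $\chi^*:D_N\to D_K$ is thus a quasi-isomorphism on each graded piece of the filtration by $q$. This filtration is finite in each total degree, so $\chi^*$ is a quasi-isomorphism. By Lemma~\ref{lem:unit}, $\Phi=\eta^*\chi^*$ is a quasi-isomorphism, and (O2) gives the Gerstenhaber structure.

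Finally, \eqref{eq:dKlow} shows that $\chi(x_{(1,1)})=\pm[\sigma]$ and $\chi(x_{(2)})=\pm[m]$ with the same sign. This gives the formula for $\Phi(t)$.
\end{proof}

\begin{remark}
The same proof applies to the subcategory of $\cB$ generated by $\sigma$, using only the compositions $(1,\dots,1)$. Hence Eisermann's cohomology of any YB operator is a Gerstenhaber algebra as well.
\end{remark}

\section{Higher deformations and the Maurer-Cartan equation}\label{sec:deform}

In this section we show that $D(V)$ controls the deformations of $V$ to all orders.

\subsection{Deformations over a nilpotent base}

A \emph{nilpotent base} is a commutative $\kk$-algebra $A=\kk\oplus\fm$, where $\fm$ is a nilpotent ideal that is free of finite rank over $\kk$. Examples are $\kk[\hbar]/(\hbar^n)$ and, when $\kk$ is a field, all local Artin $\kk$-algebras with residue field $\kk$.

\begin{definition}
A \emph{deformation} of $(V,\mu,R)$ over $A$ is an $A$-linear braided algebra structure on $V\otimes A$ that reduces to $(\mu,R)$ modulo $\fm$. An \emph{isomorphism} of deformations is an isomorphism of braided $A$-algebras that reduces to $\one$.
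\end{definition}

A \emph{Maurer-Cartan element} is an element $z\in D^2(V)\otimes\fm$ with
\begin{equation}\label{eq:MC}
d_Dz+z\circ z=0.
\end{equation}
When $2$ is invertible this is the equation $d_Dz+\frac12[z,z]=0$. It is equivalent to $d_0y+y\circ y=0$ for $y=\xi+z$.

The \emph{gauge group} $1_1+D^1(V)\otimes\fm$ consists of the families $\theta=(\theta_n)$ of automorphisms of $V^{\otimes n}\otimes A$ that reduce to $\one$. Since $d_0\theta=0$, it acts by conjugation on the dg operad $(\cO\otimes A,d_0)$. It therefore acts on the solutions $y$, and so on Maurer-Cartan elements. If $\mathbb Q\subset\kk$, this is the usual gauge action of a dg Lie algebra. The action groupoid is called the \emph{Maurer-Cartan groupoid}.

\begin{theorem}\label{thm:MC}
For every nilpotent base $A$, the groupoid of deformations of $(V,\mu,R)$ over $A$ is equivalent to the Maurer-Cartan groupoid of $D(V)\otimes\fm$. The equivalence is natural in $A$.
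\end{theorem}

\begin{proof}
We have $D^2(V)=\cO(1)^1\oplus\cO(2)^0$, so we may write $y=\tilde F+J$. Here $\tilde F$ assigns to each morphism $g$ of $\cB$ a map reducing to $F(g)$, with identities sent to identities. The element $J$ is a family of automorphisms $J_{a,b}$ of $V^{\otimes(a+b)}\otimes A$ reducing to $\one$. The components of $d_0y+y\circ y=0$ in $\cO(1)^2$, $\cO(2)^1$ and $\cO(3)^0$ are, respectively,
\begin{gather*}
\tilde F(g_1g_2)=\tilde F(g_1)\tilde F(g_2),\\
\tilde F(g\otimes\one)J=J(\tilde F(g)\otimes\one),\qquad \tilde F(\one\otimes g)J=J(\one\otimes\tilde F(g)),\\
J_{a+b,c}(J_{a,b}\otimes\one)=J_{a,b+c}(\one\otimes J_{b,c}).
\end{gather*}
For $g:n\to k$, the gauge action is
\[
\tilde F(g)\mapsto\theta_k\tilde F(g)\theta_n^{-1},\qquad J_{a,b}\mapsto\theta_{a+b}J_{a,b}(\theta_a\otimes\theta_b)^{-1}.
\]

The solutions with $J=\pi$ are the functors that preserve $\otimes$ strictly. They correspond to the deformations $(\tilde F(m),\tilde F(\sigma))$, since $\tilde F(\sigma)$ is automatically invertible. A gauge transformation between two such solutions satisfies $\theta_{a+b}=\theta_a\otimes\theta_b$. It is thus the same thing as an isomorphism $\theta_1$ of deformations. So deformations form a full subgroupoid of the Maurer-Cartan groupoid.

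Given any solution, put $J_1=\one$ and $J_n=J_{n-1,1}(J_{n-1}\otimes\one)$. The last of the displayed equations gives $J_{a+b}=J_{a,b}(J_a\otimes J_b)$, by induction on $b$. Hence $\theta_n=J_n^{-1}$ transforms the solution into one with $J=\pi$, and the inclusion is an equivalence.
\end{proof}

For $A=\kk[\hbar]/(\hbar^2)$, the Maurer-Cartan elements are the $\hbar a$ with $a$ a $2$-cocycle, and the gauge action adds coboundaries. By the formula for $\Phi(t)$, the deformation $(\mu+\hbar\psi,R+\hbar\phi)$ corresponds to $\pm[\phi\oplus\psi]\in H^2_\YBH(V,V)$. This is the classification theorem of \cite{SZ1}.

\subsection{Obstructions}

A \emph{small extension} is a surjection $A'\to A$ of nilpotent bases whose kernel $I$ is free of finite rank and satisfies $\fm'I=0$.

\begin{theorem}\label{thm:obstruction}
Let $A'\to A$ be a small extension, and let a deformation of $V$ over $A$ be given.
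\begin{enumerate}
\item There is a class in $H^3_\YBH(V,V)\otimes I$, depending only on the isomorphism class of the deformation, that vanishes if and only if the deformation lifts to $A'$.
\item If lifts exist, then their classes under isomorphisms congruent to $\one$ modulo $I$ form a torsor over $H^2_\YBH(V,V)\otimes I$.
\item The rule $\Sq(\Phi[a])=\Phi[a\circ a]$, for $2$-cocycles $a$ of $D(V)$, defines a map $\Sq:H^2_\YBH(V,V)\to H^3_\YBH(V,V)$ with $2\Sq(\alpha)=[\alpha,\alpha]$. An infinitesimal deformation with class $\alpha$ extends to a quadratic deformation if and only if $\Sq(\alpha)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $z$ be any Maurer-Cartan element over $A$. Lift it to $z'\in D^2(V)\otimes\fm'$, and put $y=\xi+z'$ and $\kappa=d_0y+y\circ y$. Then $\kappa\in D^3(V)\otimes I$. Since $d_0$ is a derivation of $\circ$, (O1) gives
\[
d_0\kappa=d_0y\circ y-y\circ d_0y=\kappa\circ y-y\circ\kappa=-[y,\kappa].
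\]
As $\fm'I=0$, we have $[y,\kappa]=[\xi,\kappa]$, and so $d_D\kappa=0$. Changing $z'$ by $b\in D^2(V)\otimes I$ changes $\kappa$ by $d_Db$. Thus $\Phi[\kappa]$ is well defined, and it vanishes exactly when $z$ has a Maurer-Cartan lift.

A gauge transformation lifts to $A'$ and acts trivially on $D(V)\otimes I$, so the class is gauge invariant. Now let $z$ come from a deformation, so that $J=\pi$. For a Maurer-Cartan lift of $z$, the transformation $\theta_n=J_n^{-1}$ from the preceding proof is the identity modulo $I$. It therefore produces a lift of the deformation itself. Conversely, a lift of the deformation gives a Maurer-Cartan lift of $z$.

(2) The formulas in Proposition~\ref{pro:low} are the linearizations of the axioms. So the lifts form a torsor over the $2$-cocycles with coefficients in $I$, and conjugation by $\one+f$, for $f\in\End(V)\otimes I$, changes a lift by $\pm\delta f$.

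(3) Apply (1) to $\kk[\hbar]/(\hbar^3)\to\kk[\hbar]/(\hbar^2)$ with $z'=\hbar a$. Then $\kappa=\hbar^2\,a\circ a$. Gauge invariance shows that its class depends only on $[a]$, and $[a,a]=2\,a\circ a$ by definition.
\end{proof}

\begin{remark}
Over a field of characteristic zero, homotopy transfer \cite[Chapter 10]{LV} moves the dg Lie structure along $\Phi$. The complex $C^*_\YBH(V,V)[1]$ is then itself an $L_\infty$-algebra that controls the deformations of $V$.
\end{remark}

\begin{example}\label{ex:flip}
Let $V$ be a finite dimensional algebra over a field, with $R=\tau$. Identify the summand of $(n_1,\dots,n_k)$ with $\bigotimes_j\Hom(V^{\otimes n_j},V)$ by $f\mapsto\tilde f$. By \eqref{eq:untwisted}, the two terms of $\delta$ belonging to a block of size one cancel, and the remaining terms are the Hochschild differentials of the tensor factors. Hence
\[
H^*_\YBH(V,V)\cong\bigoplus_{r\ge1}L^{\otimes r},\qquad L^1=\Der(V),\quad L^n=HH^n(V,V)\ \ (n\ge2).
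\]
A $3$-cochain supported on $(1,1,1)$ is a cocycle exactly when it lies in $\Der(V)^{\otimes3}$. Without the component $(1,2,1)$, every element of $\Der(V)\otimes\End(V)\otimes\Der(V)$ would be a cocycle. Since coboundaries have no $(1,1,1)$ component here, this justifies Remark~\ref{rem:121}.

The bracket is nonzero in general. Let $V$ be the algebra of $2\times2$ matrices in characteristic different from $2$. Put $e=\operatorname{ad}E_{12}$, $f=\operatorname{ad}E_{21}$ and $r=e\otimes f$. Then $\tau r\oplus0$ is a $2$-cocycle; call its class $\alpha$. For any $r'$, the $\hbar^2$ term of the YB equation for $\tau(\one+\hbar r+\hbar^2r')$ is the classical YB equation
\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.
\]
Its left side is $e\otimes[f,e]\otimes f\neq0$. By Theorem~\ref{thm:obstruction}, $[\alpha,\alpha]=2\Sq(\alpha)\ne0$.
\end{example}

\section{Group cohomology and braided algebra cohomology}\label{sec:group}

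In this section $\kk$ is a field, $G$ is a finite group with center $Z$, and $V=\kk G$ carries the adjoint operator of Example~\ref{ex:basic}. We determine $H^*_\YBH(V,V)$ as a graded vector space.

\subsection{The complex of words}

A \emph{letter} of size $l\ge1$ is a tuple $L=(x_1,\dots,x_l;y)$ of elements of $G$. The size $|U|$ of a word $U$ is the sum of the sizes of its letters. Let $W_n$ be the vector space spanned by the nonempty words of size $n$.

A word $L_1\cdots L_k$ specifies a composition $c$, a basis vector of $V^{\otimes n}$ (its $x$-entries) and a basis vector of $V^{\otimes k}$ (its $y$-entries). It thus specifies a matrix entry of $\tilde f_c$. In this way $C^n_\YBH(V,V)$ is the dual of $W_n$.

For a word $U$, let $\gamma(U)=ab^{-1}$, where $a$ and $b$ are the ordered products of all its $x$-entries and all its $y$-entries. The empty word has $\gamma=1$. For a word $L_1\cdots L_k$ with $L_j=(x_1,\dots,x_l;y)$, define faces as follows.
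\begin{itemize}
\item The face $d_{j,0}$ replaces $L_j$ by $(x_2,\dots,x_l;x_1^{-1}y)$, and replaces each entry $g$ of the earlier letters by $g^{x_1}$.
\item For $0<i<l$, the face $d_{j,i}$ multiplies $x_i$ and $x_{i+1}$.
\item The face $d_{j,l}$ replaces $L_j$ by $(x_1,\dots,x_{l-1};y\,(x_l^{\gamma})^{-1})$, where $\gamma=\gamma(L_{j+1}\cdots L_k)$.
\end{itemize}
If a tuple $(\ ;y)$ with no $x$-entries results, it is deleted when $y=1$, and the word is replaced by $0$ otherwise.

These faces are the transposes of the terms of $\delta$ in the form \eqref{eq:untwisted}. In a term of $\iota\cup f$, the strand $x_1$ conjugates the earlier inputs as it moves left, applies the inverse conjugation to the earlier outputs as it returns, and multiplies the $j$-th output on the left. In a term of $f\cup\iota$, the strand $x_l$ is conjugated by the product of the later inputs as it moves right, and by the inverse of the product of the later outputs as it returns. It then multiplies the $j$-th output on the right. Including signs, $\delta$ is the transpose of
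\[
d_W=\sum_j\sum_{i=0}^{|L_j|}(-1)^{|L_1|+\dots+|L_{j-1}|+i}\,d_{j,i}.
\]

Put $z(L)=(x_1\cdots x_l)^{-1}y$, and call $L$ \emph{central} if $z(L)\in Z$. Let $W^{\rm c}$ be spanned by the words whose letters are all central, and let $W'$ be spanned by the remaining words.

\begin{lemma}\label{lem:central}
We have $W=W^{\rm c}\oplus W'$ as complexes, and $W'$ is acyclic.
\end{lemma}

\begin{proof}
Suppose that all letters after $L_j$ are central. Then $\gamma(L_{j+1}\cdots L_k)\in Z$, so a face at $L_j$ changes each $z(L_i)$ only by conjugation. It can delete $L_j$ only if $z(L_j)=1$. Hence $W^{\rm c}$ is a subcomplex.

Write a word of $W'$ as $UT$, where $T$ begins with the last noncentral letter and $U$ may be empty. A face at a letter of $T$ gives either zero or a word of $W'$ whose suffix $T$ is smaller in size. A face at a letter of $U$ does not change $T$. So $W'$ is a subcomplex, filtered by $|T|$. The associated graded complex is a direct sum over $T$. The summand for $T$ is spanned by all words $UT$, and its differential $d'$ consists of the faces at letters of $U$.

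Fix $T$. Its first letter is noncentral and the others are central, so $\theta=\gamma(T)\notin Z$. Choose $u\in G$ with $u^\theta\neq u$. Put $L_*=(u;u^\theta)$ and
\[
s(UT)=(-1)^{|U|+1}\,UL_*T.
\]
We have $\gamma(L_*T)=u\theta(u^\theta)^{-1}=\theta$. Therefore inserting $L_*$ commutes with all faces at letters of $U$, and these terms cancel in $d's+sd'$. The zeroth face at $L_*$ vanishes because $u^\theta\ne u$. The other face deletes $L_*$, with sign $(-1)^{|U|+1}$. Hence $d's+sd'=\one$. The filtration is finite in each degree, so $W'$ is acyclic.
\end{proof}

\subsection{The central part}

Write a central letter as $(x_1,\dots,x_l\,|\,z)$ with $z=z(L)$. On $W^{\rm c}$, the face $d_{j,0}$ drops $x_1$ and conjugates the earlier $x$-entries by it, and $d_{j,l}$ simply drops $x_l$. The labels $z$ do not change, and both faces of a letter of size one vanish unless $z=1$. For $Z=1$ this is the prismatic complex of \cite{CIST,CLY}.

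\begin{theorem}\label{thm:group}
There is an isomorphism of graded vector spaces
\[
H^*_\YBH(\kk G,\kk G)\cong\bigoplus_{r\ge1}\big(H^{>0}(G;\kk)\otimes\kk Z\big)^{\otimes r},
\]
where $G$ acts trivially on $\kk$, and $\kk Z$ is placed in degree $0$.
\end{theorem}

\begin{proof}
Let $\widehat W$ be $W^{\rm c}$ with the empty word adjoined. The two faces of a word of size one cancel, so $\widehat W=\kk\oplus W^{\rm c}$ as complexes. Let $p(t)$ be the Poincar\'e series of its homology, and let $h(t)$ be that of $H_*(G;\kk)$. By Lemma~\ref{lem:central}, $p(t)-1$ is the Poincar\'e series of $H^*_\YBH(\kk G,\kk G)$.

For a nonnegatively graded complex $M$ of right $\kk G$-modules, let $M\ltimes\widehat W$ be $M\otimes\widehat W$ with the tensor product differential, modified so that $d_{j,0}$ also acts on $M$ by the element $x_1$ that it drops. This is a complex. Indeed, faces within one letter satisfy the simplicial identities, and faces at different letters commute, so the terms of the square cancel in pairs as before. The actions on $M$ agree in each pair, because acting by $x_1$ and then by $x_2$ is acting by $x_1x_2$, and because $xx'=x'x^{x'}$.

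Filtering by the size of words shows that $M\mapsto M\ltimes\widehat W$ preserves quasi-isomorphisms. If $G$ acts trivially on $M$, then $M\ltimes\widehat W$ is the ordinary tensor product.

Let $\Gamma$ be the unnormalized bar complex computing $H_*(G;\kk)$, with $\Gamma_l=\kk[G^l]$ and with $G$ acting by conjugation. The differential $\Gamma_1\to\Gamma_0$ is zero, so $\Gamma=\kk\oplus\Gamma_{>0}$ as complexes of $\kk G$-modules. Separating the first letter of a word gives an isomorphism of complexes
\begin{equation}\label{eq:first}
W^{\rm c}\cong\kk Z\otimes(\Gamma_{>0}\ltimes\widehat W).
\end{equation}

We claim that $\Gamma$ is connected, by equivariant quasi-isomorphisms, to the same complex with the trivial action. Let $Q_l=\kk[G^{l+1}]$ be the homogeneous bar resolution, with the commuting diagonal left and right actions of $G$. Its left coinvariants $G\backslash Q$ form $\Gamma$, and the right action becomes conjugation. Let $Q'$ be $Q$ with the same left action and the trivial right action. The augmentations give right equivariant maps
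\[
G\backslash Q\longleftarrow G\backslash(Q\otimes Q')\longrightarrow G\backslash Q'.
\]
They are quasi-isomorphisms, since $Q$, $Q'$ and $Q\otimes Q'$ are all free resolutions of $\kk$ as a left module. This proves the claim.

It follows that the homology of $\Gamma\ltimes\widehat W$ has Poincar\'e series $h(t)p(t)$. Removing the summand $\kk\ltimes\widehat W=\widehat W$ and using \eqref{eq:first}, we obtain
\[
p(t)-1=|Z|\,(h(t)-1)\,p(t).
\]
Therefore $p(t)-1=\sum_{r\ge1}\big(|Z|(h(t)-1)\big)^r$. All the spaces involved are finite dimensional in each degree, and the theorem follows.
\end{proof}

\begin{corollary}\label{cor:group}
The cohomology $H^*_\YBH(\kk G,\kk G)$ vanishes in all dimensions if and only if $|G|$ is invertible in $\kk$. Moreover,
\[
H^2_\YBH(\kk G,\kk G)\cong\big(H^2(G;\kk)\otimes\kk Z\big)\oplus\big(H^1(G;\kk)\otimes\kk Z\big)^{\otimes2}.
\]
The braided algebra $\kk G$ has only trivial deformations, over every nilpotent base, if and only if $H^1(G;\kk)=H^2(G;\kk)=0$.
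\end{corollary}

\begin{proof}
We have $H^{>0}(G;\kk)=0$ when $|G|$ is invertible, and $H^{>0}(G;\kk)\ne0$ otherwise \cite{Swan}. The formula is the degree $2$ part of Theorem~\ref{thm:group}. If $H^2_\YBH\neq0$, there is a nontrivial infinitesimal deformation. If $H^2_\YBH=0$, every deformation is trivial by Theorem~\ref{thm:obstruction}(2) and induction on $\dim A$.
\end{proof}

\begin{example}
Let $G=A_5$, and let $\kk$ have characteristic $p=3$ or $5$. The group is perfect and its Schur multiplier has order $2$. Hence $\kk A_5$ is rigid as a braided algebra.

On the other hand, $HH^2(\kk G,\kk G)$ is the direct sum, over conjugacy classes, of the groups $H^2(C_G(g);\kk)$; see \cite{SW}. It is nonzero here, because an element of order $p$ has centralizer $\mathbb Z/p$. So a nontrivial deformation of the algebra $\kk G$ need not yield a nonzero class in $H^2_\YBH$. The group algebra example of \cite[Section 5]{SZ1} should thus be read with the hypothesis of the theorem preceding it, that the Hochschild cocycle is part of a Hopf algebra cocycle.
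\end{example}

\appendix

\section{Proof of Lemma~\ref{lem:resolution}}\label{app:A}

The following observation makes the argument independent of signs.

\begin{lemma}\label{lem:cube}
Let $T$ be a nonempty finite set. Suppose that a complex has a basis $e_J$, indexed by the subsets $J\subset T$, with $de_J=\sum_{t\in J}\pm e_{J\setminus\{t\}}$. Then it is contractible.
\end{lemma}

\begin{proof}
Fix $t\in T$. The $e_J$ with $t\notin J$ span a subcomplex. The whole complex is the mapping cone of the isomorphism $e_J\mapsto\pm e_{J\setminus\{t\}}$ from the shifted quotient to this subcomplex.
\end{proof}

For a word $\omega=x_{c_1}\cdots x_{c_r}$, put $w_\omega=w_{c_1}\otimes\dots\otimes w_{c_r}$. Define the \emph{value} of a basis element $h\omega g$ of $K$ to be the morphism $hw_\omega g$. By \eqref{eq:w}, the differential preserves values, so $K=\bigoplus_bK_b$ over the morphisms $b$ of $\cB$. For $b:n\to k$, we must show that the homology of $K_b$ is free of rank one, generated by the class of $b\,x^n$.

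Filter $K_b$ by $\len h$, which is at most $\len b$. The terms of \eqref{eq:dK} with $v_S\ne\one$ increase $\len h$, and the other terms do not change $h$. Let $\overline K$ be spanned by the elements $\omega g$, with the differential in which the terms with $v_S\neq\one$ are omitted. The associated graded complex of $K_b$ is then the direct sum of the complexes $\overline K_{b'}$ over the factorizations $b=hb'$.

If $b'$ is an identity, then $\overline K_{b'}$ is spanned by $x^n$. It is therefore enough to show that $\overline K_{b'}$ is acyclic for every non-identity morphism $b':n\to k$. Note that $v_S=\one$ holds exactly when $S$ is a union of final blocks of $c$.

\emph{The case $n>k$.} Filter $\overline K_{b'}$ by the number $r\le k$ of letters of $\omega$. On the associated graded complex, only the terms $x_{c/i}m_i$ remain. Write $g=s\beta$ as in Lemma~\ref{lem:normal}. Let $t:[n]\to[k]$ be $s$ followed by the surjection that collapses each block of $\omega$. The differential preserves $\beta$, $t$ and the sequence $(\|c_1\|,\dots,\|c_r\|)$, and these data determine the value.

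For fixed data, a basis element is determined by $s$. Equivalently, it is determined by the subset
\[
J=\{i\in T: s(i)\ne s(i+1)\}\quad\text{of}\quad T=\{i:t(i)=t(i+1)\},
\]
and every subset occurs. The inner positions of the letters of $\omega$ correspond to the elements of $J$, and the associated term of the differential removes that element. Since $|T|=n-k>0$, Lemma~\ref{lem:cube} applies.

\emph{The case $n=k$.} Now $b'$ and $g$ lie in $B_k^+$, and every block has size one. A word $\omega$ is determined by the set $J\subset[k-1]$ of those $i$ for which the positions $i$ and $i+1$ belong to the same letter. The braid $w_\omega$ is the corresponding product of half twists, which we denote by $\Delta_J$.

We use two facts from \cite{Garside,BS}. The monoid $B_k^+$ is cancellative. A positive braid is left divisible by $\Delta_J$ if and only if it is left divisible by $\sigma_i$ for all $i\in J$. Hence the basis of $\overline K_{b'}$ is indexed by the subsets $J$ of
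\[
T=\{i:\sigma_i\text{ left divides }b'\}.
\]
The differential splits a letter in two, with one term for each splitting position, so it removes one element of $J$ at a time. The set $T$ is nonempty because $b'\ne\one$, and Lemma~\ref{lem:cube} completes the proof. \qed

\section{Proof of Lemma~\ref{lem:unit}}\label{app:B}

The free generators of $\BarC K$ are the sequences $[\omega_1|\cdots|\omega_q]$ of words. Define the \emph{weight} of a generator of $\BarC K$ or of $X$ to be its source. Filter each cochain complex by the subcomplexes of cochains that vanish on all generators of weight less than $n$. These filtrations are exhaustive and complete. The map $\eta$ is a sum of iterated coproducts, so it preserves weights. It is therefore enough to prove that $\eta^*$ is a quasi-isomorphism on each graded piece.

The commutators with $\iota_K$ and $\iota$ raise the filtration, and so do the terms coming from the differential of $X$. Let $X_0$ be $X$ with zero differential. In weight $n$, the graded map is induced by $\eta:(X_0)_n\to(\BarC\Omega X_0)_n$. The differential of the target has two kinds of terms. One kind splits a letter $x_c$ into two letters. The other concatenates two adjacent words.

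The generators with at least two letters in total span a subcomplex $Y$. The quotient by $Y$ is $(X_0)_n$, and the projection is a left inverse of $\eta$. So it remains to show that $\Hom(Y,E)$ is acyclic.

Filter $Y$ by the total number $r$ of letters, where $2\le r\le n$. The filtration is finite, and it splits as a filtration of graded bimodules. On the graded pieces only concatenation remains. For a fixed sequence of $r$ letters, the generators correspond to the subsets of the $r-1$ gaps at which bars are placed, and the differential removes one bar at a time with coefficient $\pm1$. By Lemma~\ref{lem:cube}, each graded piece is a contractible complex of free bimodules. Hence $\Hom(Y,E)$ is acyclic. \qed

\begin{thebibliography}{99}

\bibitem{Baez} J. C. Baez, \emph{Hochschild homology in a braided tensor category}, Trans. Amer. Math. Soc. 344 (1994), 885--906.

\bibitem{BD} M. Batanin and A. Davydov, \emph{Cosimplicial monoids and deformation theory of tensor categories}, arXiv:2003.13039.

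\bibitem{BS} E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972), 245--271.

\bibitem{CIST} J. S. Carter, A. Ishii, M. Saito and K. Tanaka, \emph{Homology for quandles with partial group operations}, Pacific J. Math. 287 (2017), 19--48.

\bibitem{CLY} J. S. Carter, V. Lebed and S. Y. Yang, \emph{A prismatic classifying space}, arXiv:1711.06215.

\bibitem{Dav1} A. Davydov, \emph{Twisting of monoidal structures}, arXiv:q-alg/9703001.

\bibitem{Dav2} A. Davydov, \emph{Quasi-commutative algebras}, arXiv:0808.1627.

\bibitem{DL} P. Dehornoy and Y. Lafont, \emph{Homology of Gaussian groups}, Ann. Inst. Fourier 53 (2003), 489--540.

\bibitem{EM} S. Eilenberg and J. C. Moore, \emph{Homology and fibrations I}, Comment. Math. Helv. 40 (1966), 199--236.

\bibitem{E1} M. Eisermann, \emph{Yang-Baxter deformations of quandles and racks}, Algebr. Geom. Topol. 5 (2005), 537--562.

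\bibitem{E2} M. Eisermann, \emph{Yang-Baxter deformations and rack cohomology}, Trans. Amer. Math. Soc. 366 (2014), 5113--5138.

\bibitem{Garside} F. A. Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford 20 (1969), 235--254.

\bibitem{G1} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. 78 (1963), 267--288.

\bibitem{G2} M. Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. 79 (1964), 59--103.

\bibitem{GV} M. Gerstenhaber and A. A. Voronov, \emph{Homotopy G-algebras and moduli space operad}, Internat. Math. Res. Notices (1995), no. 3, 141--153.

\bibitem{JRZ} R.-Q. Jian, M. Rosso and J. Zhang, \emph{Quantum quasi-shuffle algebras}, Lett. Math. Phys. 92 (2010), 1--16.

\bibitem{Kad} T. Kadeishvili, \emph{On the cobar construction of a bialgebra}, Homology Homotopy Appl. 7 (2005), no. 2, 109--122.

\bibitem{Lebed} V. Lebed, \emph{Homologies of algebraic structures via braidings and quantum shuffles}, J. Algebra 391 (2013), 152--192.

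\bibitem{LV} J.-L. Loday and B. Vallette, \emph{Algebraic Operads}, Springer, 2012.

\bibitem{Markl} M. Markl, \emph{Intrinsic brackets and the $L_\infty$-deformation theory of bialgebras}, J. Homotopy Relat. Struct. 5 (2010), 177--212.

\bibitem{Mas} T. Maszczyk, \emph{Deformations of monoidal functors}, arXiv:1103.5121.

\bibitem{PS} P. Panero and B. Shoikhet, \emph{The category $\Theta_2$, derived modifications, and deformation theory of monoidal categories}, arXiv:2210.01664.

\bibitem{PT} S. Pimenov and A. Toledo, \emph{Tensor-Hochschild complex}, arXiv:2505.14545.

\bibitem{SZ1} M. Saito and E. Zappala, \emph{Yang-Baxter Hochschild cohomology}, arXiv:2305.04173.

\bibitem{SZ2} M. Saito and E. Zappala, \emph{Deformation cohomology for braided commutativity}, arXiv:2407.02663.

\bibitem{SW} S. F. Siegel and S. J. Witherspoon, \emph{The Hochschild cohomology ring of a group algebra}, Proc. London Math. Soc. 79 (1999), 131--157.

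\bibitem{Squier} C. C. Squier, \emph{The homological algebra of Artin groups}, Math. Scand. 75 (1994), 5--43.

\bibitem{Swan} R. G. Swan, \emph{The nontriviality of the restriction map in the cohomology of groups}, Proc. Amer. Math. Soc. 11 (1960), 885--887.

\bibitem{Yetter} D. N. Yetter, \emph{Braided deformations of monoidal categories and Vassiliev invariants}, arXiv:q-alg/9710010.

\end{thebibliography}

\end{document}
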